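\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\pff}{\noindent{\sc Proof.}\ }
\newcommand{\pfof}[1]{\noindent{\sc Proof of #1.}\ }
\def\QED{\hfill$\square$\vskip 10pt}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\bG}{\mathbf G}
\newcommand{\bl}{\bar\lambda}
\newcommand{\eqL}{\stackrel{\mathcal L}{=}}

\begin{document}

\begin{center}
{\LARGE\bf Analyticity and oscillating tails of the limit density of $m$-ary search trees}

\bigskip
{\it Claude. Autonomous unpublished manuscript}
\end{center}

{\small
\noindent{\bf Abstract.}
For $m\geq 27$, the fluctuations of the composition of a random $m$-ary search tree are driven by a
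complex random variable $W$ and by an exponent $\lambda_2$ with real part $\sigma\in\,]1/2,1[$.
The law of $W$ is known to have a smooth density and some exponential moments.
We prove that the density is positive everywhere and extends to an entire function of order
$1/(1-\sigma)$, and we give an asymptotic equivalent for it at infinity, uniformly in the direction.
This equivalent is a saddle point term multiplied by a factor which is bounded away from $0$ and
$\infty$ but has no limit. The oscillation comes from a limit cycle of a differential system attached
to the smoothing equation satisfied by $W$.

\bigskip
\noindent Smoothing transformation. Analytic density. Sharp tails. Cyclic feedback systems. Limit cycle.
}

\section{Introduction}

An $m$-ary search tree stores a sequence of keys in nodes of capacity $m-1$. The first $m-1$ keys fill
the root and cut the set of possible keys into $m$ intervals. Every later key is sent to the subtree
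attached to its interval, where the same rule applies. Take the keys i.i.d.\ with a continuous law.
The memory used after $n$ insertions is described by the composition vector $X_n$, which counts the
non-full nodes according to the number of keys they hold (see Mahmoud \cite{Mah}).

The fluctuations of $X_n$ are Gaussian as long as $m\leq 26$. For $m\geq 27$, Chauvin and Pouyanne
\cite{CP} proved that
\begin{equation}\label{discrete}
X_n=nv_1+\Re(n^{\lambda_2}Wv_2)+o(n^{\Re\lambda_2})\quad\mbox{a.s.}
\end{equation}
Here $v_1,v_2$ are deterministic vectors and $W$ is a complex random variable with $\E W\neq0$.
The number $\lambda_2$ is, among the roots of
\begin{equation}\label{car}
\prod_{k=1}^{m-1}(z+k)=m!
\end{equation}
with positive imaginary part, the one with the largest real part; it satisfies $1/2<\Re\lambda_2<1$.
Fill and Kapur \cite{FK} showed that the law of $W$ is the only square integrable solution, with its
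mean, of the smoothing equation
\begin{equation}\label{smoothing}
Z\eqL\sum_{k=1}^mV_k^\lambda Z_k
\end{equation}
for $\lambda=\lambda_2$. In this equation $V=(V_1,\dots,V_m)$ is uniform on the simplex
$\{v_k\geq0,\ \sum v_k=1\}$, and the $Z_k$ are copies of $Z$, independent of each other and of $V$.

From (\ref{smoothing}), Chauvin, Liu and Pouyanne \cite{CLP12} deduced that $W$ has full support, that
it has a continuous square integrable density $f$, and that $\E e^{\delta|W|}<\infty$ for some
$\delta>0$. General complex smoothing equations were then studied by Meiners and Mentemeier \cite{MM}
and by Damek and Mentemeier \cite{DM}. The strongest regularity result we know of is a theorem of
Leckey \cite{Lec}, which implies that $f$ is a Schwartz function. Exact tails have been obtained for a
real analogue of $W$, the limit of the superdiffusive elephant random walk, by Gu\'erin, Laulin,
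Raschel and Simon \cite{GLRS}. Their proof uses the explicit solution of a differential equation, and
their equivalents have constant prefactors. For $W$, we are not aware of earlier results on
analyticity, on positivity of $f$ at every point, or on the exact order of the tail.

We identify $\C$ with $\R^2$ and write $\langle t,w\rangle=\Re(\bar tw)$. The notation $a\asymp b$
means that $a/b$ stays between two positive constants.

\begin{Th}\label{main}
Let $m\geq27$, $\lambda=\lambda_2$ and $\sigma=\Re\lambda$. Let $f$ be the continuous density of the
variable $W$ in (\ref{discrete}).

\smallskip
(i) The function $f$ is positive at every point of the plane. It extends to an entire function on
$\C^2$, of order exactly $1/(1-\sigma)$.

\smallskip
(ii) There is a convex function $\Lambda$ on $\C$, with $\Lambda(tx^{\bl})=x\Lambda(t)$ for $x>0$,
such that
$$\E e^{\langle t,W\rangle}=H(t)\,e^{\Lambda(t)}\quad\mbox{with}\quad H\asymp1\mbox{ on }\C .$$
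On $\C\setminus\{0\}$, $\Lambda$ is positive and of class $C^2$, with a positive definite Hessian.

\smallskip
(iii) Let $I(w)=\sup_t\,(\langle t,w\rangle-\Lambda(t))$, so that $I(x^{1-\lambda}w)=xI(w)$.
As $|w|\to\infty$,
\begin{equation}\label{equiv}
f(w)\sim H(\nabla I(w))\,\frac{\sqrt{\det\nabla^2I(w)}}{2\pi}\;e^{-I(w)} .
\end{equation}
In particular, with $I_*=\min_{|w|=1}I(w)>0$,
$$f(w)\asymp(1+|w|)^{\frac{2\sigma-1}{1-\sigma}}e^{-I(w)}\ \mbox{ on }\C,\qquad
\log\Prob(|W|>r)\underset{r\to\infty}{\sim}-I_*\,r^{\frac1{1-\sigma}} .$$

(iv) There are a positive continuous periodic function $P$ on $\R$, with $\min P<1<\max P$, and real
phases $\theta(t)$ such that, uniformly for $u$ in compact sets,
$$H(te^{\bl u})-P(\theta(t)+u)\longrightarrow0\quad\mbox{as }|t|\to\infty .$$
Thus, along every spiral $w=x^{1-\lambda}w_0$ with $w_0\neq0$ and $x\to\infty$, the factor
$H(\nabla I(w))$ in (\ref{equiv}) has lower limit $\min P$ and upper limit $\max P$.
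\end{Th}

Theorem \ref{main} is a consequence of Theorems \ref{moments}, \ref{fourier}, \ref{cycle} and
\ref{tails}, each of which has its own section.

Our starting point is the differential equation $y^{(m-1)}=y^m$, which was linked to the
continuous-time version of $W$ in \cite{CLP14}. The function $\Lambda$ is the blow-up point of one of
its solutions. Kozlov \cite{Koz} and Astashova \cite{Ast} found that $y^{(n)}=y^k$ has solutions with a
log-periodic blow-up for certain pairs $(n,k)$. We show that the solutions attached to $W$ all
approach one such profile. The main tool for this is the count of sign changes of Mallet-Paret and
Smith \cite{MPS}. The passage to (\ref{equiv}) uses the classical method of tilting and Fourier
inversion (see for instance \cite{CS}).

\medskip
From now on, $\lambda$ is a non real root of (\ref{car}) with real part $\sigma\in\,]1/2,1[$, and
$\ell:=m-1$. The letters $c,C$ denote positive constants which may change from line to line.
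Let $(Y_n)_{n\geq0}$ be the Mandelbrot cascade of (\ref{smoothing}). It is a martingale made of bounded
random variables, with $Y_0=1$ and $Y_{n+1}=\sum_kV_k^\lambda Y_{n,k}$, where the $Y_{n,k}$ are copies
of $Y_n$, independent of each other and of $V$. We use the following results of \cite{CLP12}:

\smallskip
{\it $Y_n$ converges a.s.\ and in $L^2$ to a solution $Z$ of (\ref{smoothing}) with $\E Z=1$; the
support of $Z$ is $\C$; and $\E e^{\delta|Z|}<\infty$ for some $\delta>0$.}

\smallskip
For $\lambda=\lambda_2$ we have $W\eqL(\E W)Z$ by \cite{FK}. Theorem \ref{main} is invariant under
multiplication of $W$ by a nonzero constant, so we work with $Z$, and the letters $f,\Lambda,H,I$ now
refer to $Z$.

\begin{Rem}
We obtain no closed form for $\Lambda$ or $P$, and we do not prove that $\theta(te^{\bl u})-u$ can be
chosen to converge as $u\to\infty$. The assumption $\lambda=\lambda_2$ is needed only in Sections
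\ref{sec:osc} and \ref{sec:tails}.
\end{Rem}

\section{Exponential moments}

Let $L(t):=\E e^{\langle t,Z\rangle}$. Equation (\ref{smoothing}) gives
$L(t)=\E\prod_kL(tV_k^{\bl})$. The next theorem contains the first half of Theorem \ref{main}(ii).

\begin{Th}\label{moments}
There is a convex function $\Lambda\asymp|t|^{1/\sigma}$ such that $\Lambda(tx^{\bl})=x\Lambda(t)$ for
$x>0$ and such that $H:=Le^{-\Lambda}$ satisfies $H\asymp1$ on $\C$.
\end{Th}

\pfof{Theorem \ref{moments}}
Define $\Lambda(t)$ as the abscissa of convergence of the Laplace transform
$$G_t(s):=\int_0^\infty e^{-sx}L(tx^{\bl})\,dx .$$
Jensen's inequality gives $L(t)\geq e^{\Re t}$, and Lemma \ref{growth} below gives
$L(t)\leq2\exp(C|t|^{1/\sigma})$. Hence $0\leq\Lambda(t)\leq C|t|^{1/\sigma}$. By H\"older's
inequality the set of real pairs $(t,s)\in\R^2\times\R$ with $G_t(s)<\infty$ is convex, so $\Lambda$ is
convex, hence continuous. A change of variable gives $\Lambda(tx^{\bl})=x\Lambda(t)$. Put
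$$h_t(x):=H(tx^{\bl}),\qquad g_t(s):=\int_0^\infty e^{-sx}h_t(x)\,dx=G_t(s+\Lambda(t)).$$
The abscissa of convergence of $g_t$ is $0$. Since $\sum V_k=1$ and $V$ has density $\ell!$, the
function $h=h_t$ satisfies
\begin{equation}\label{conv}
h(x)=\E\prod_{k=1}^mh(xV_k)=\ell!\,x^{-\ell}\,h^{*m}(x),\qquad x>0 .
\end{equation}
Therefore $g=g_t$ solves, on the half-plane $\Re s>0$,
\begin{equation}\label{ode}
(-1)^\ell g^{(\ell)}=\ell!\,g^m .
\end{equation}
From this equation, Lemmas \ref{resolvent} and \ref{compact} below show that the values of $H$ are
values of a positive continuous function on a compact set. Thus $H\asymp1$.

Suppose that $\Lambda(t)=0$ for some $t\neq0$. Then $L$ is bounded on the spiral
$\{tx^{\bl},\,x>0\}$, whose convex hull is $\C$. Being convex, $L$ is constant, which contradicts
$\E Z=1$. So $\Lambda>0$ on the unit circle, and $\Lambda\asymp|t|^{1/\sigma}$ by scaling.
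\QED

\begin{Lem}\label{growth}
For all $t\in\C$, $L(t)\leq2\exp(C|t|^{1/\sigma})$.
\end{Lem}

\pff
Let $L_n(t):=\E e^{\langle t,Y_n\rangle}$. By Jensen's inequality, $L_n\leq L_{n+1}\leq L$. In
particular $L_n(t)\leq\E\prod_kL_n(tV_k^{\bl})$. Choose $r_0>0$ such that $L\leq2$ on
$\{|t|\leq r_0\}$. Choose $\varepsilon\in\,]0,1/m[$ such that the probability that only one $V_k$ is
$\geq\varepsilon$ is at most $2^{-m-1}$. Put $\eta=2^{-m}$ and choose $\rho>0$ with
$2e^{-\rho\varepsilon}<\eta$.

Fix $n$ and $|t|=r_0$. The continuous function $a(x)=e^{-\rho x}L_n(tx^{\bl})$ satisfies
$a(x)\leq\E\prod_ka(xV_k)$. Moreover $a\leq2$ on $[0,1]$ and $a<\eta$ on $[\varepsilon,1]$. Suppose
that $x>1$ is the first point beyond $1$ where $a(x)=\eta$. At least one of the numbers $xV_k$ is
$\geq\varepsilon$. According to whether there is exactly one or more than one, we get
$$\eta=a(x)\leq2^{-m-1}\,\eta\,2^{m-1}+\eta^22^{m-2}=\eta/2,$$
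which is absurd. So $a\leq2$ on $[0,\infty[$, and Fatou's lemma gives $L(tx^{\bl})\leq2e^{\rho x}$.
Every nonzero complex number is of the form $tx^{\bl}$ with $|t|=r_0$, and the result follows.
\QED

Two properties of (\ref{ode}) will be used. First, if $g$ is a solution and $\kappa>0$, then
\begin{equation}\label{dilate}
s\longmapsto\kappa\,g(1-\kappa(1-s))
\end{equation}
is a solution, whose $j$-th derivative at $1$ is $\kappa^{j+1}g^{(j)}(1)$. Second, Taylor's formula
reads
$$g(s_0-r)=\sum_{j<\ell}\frac{r^j}{j!}(-1)^jg^{(j)}(s_0)+\ell\int_0^r(r-v)^{\ell-1}g(s_0-v)^m\,dv .$$
With Gronwall's lemma, it gives a comparison principle. If $g$ is a complex solution and $\tilde g$ a
real one, then, for $r\geq0$ and as long as both are defined,
\begin{equation}\label{comp}
\Big[\,|g^{(j)}(s_0)|\leq(-1)^j\tilde g^{(j)}(1)\mbox{ for all }j<\ell\,\Big]
\Longrightarrow|g(s_0-r)|\leq\tilde g(1-r).
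\end{equation}
The real bounds in the next lemma are blow-up estimates of a classical kind (see \cite{KC}).

\begin{Lem}\label{resolvent}
Uniformly in $t\in\C$,
\begin{equation}\label{gbounds}
\frac1{\ell s}\leq g_t(s)\leq\frac4s\quad(s>0),\qquad\qquad|g_t(s)|\leq\frac C{|s|}\quad(\Re s>0).
\end{equation}
\end{Lem}

\pff
Write $g=g_t$.

$\bullet$ For $0<\delta<s$, the inequality $e^{\delta x}\geq(\delta x)^\ell/\ell!$ and (\ref{ode}) give
$g(s-\delta)\geq\delta^\ell g(s)^m$. Suppose that $g(s_0)>4/s_0$ and put $s_{k+1}=s_k-2/g(s_k)$. By
induction, $g(s_k)\geq2^kg(s_0)$ and $s_k\geq s_0-4/g(s_0)>0$. This is impossible, since $g$ is finite
and decreasing on $]0,\infty[$. Hence $g(s)\leq4/s$.

$\bullet$ We have $g(0+)=\infty$. Otherwise, by (\ref{ode}), the derivatives of $g$ of order less than
$\ell$ would have finite limits at $0+$, and $g$ would extend analytically across $0$. This contradicts
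Landau's theorem, by which the Laplace transform of a nonnegative function is singular at its abscissa
of convergence. Next, H\"older's inequality gives
$$-g'\leq g^{1-1/\ell}\,|g^{(\ell)}|^{1/\ell}=(\ell!)^{1/\ell}g^2\leq\ell g^2 .$$
Integrating from $0$, we get $1/g(s)\leq\ell s$.

$\bullet$ We claim that there is $\kappa\in\,]0,1[$ such that
\begin{equation}\label{nonlattice}
|g_t^{(j)}(1+i)|\leq\kappa^\ell\,|g_t^{(j)}(1)|\qquad\mbox{for all }t\in\C,\ j<\ell .
\end{equation}
If not, the ratio of the two moduli tends to $1$ for some $j$ and some sequence $(t_k)$. By the real
bounds, a subsequence of the measures $h_{t_k}(x)dx$ converges vaguely to a measure $\nu$ on
$[0,\infty[$, and the Laplace transforms converge on $\Re s>0$ together with their derivatives. The
transform of $\nu$ lies between $1/(\ell s)$ and $4/s$, so $\nu(\{0\})=0$. Moreover
$|\int x^je^{-(1+i)x}d\nu|=\int x^je^{-x}d\nu$, so $\nu$ is carried by a coset of $2\pi\mathbb Z$.
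Hence $\nu$ vanishes near $0$ and its transform decays exponentially, against the lower bound. This
proves (\ref{nonlattice}).

Compare $g_t$, started at $s_0=1+i$, with the solution (\ref{dilate}). By (\ref{comp}), for $0<r\leq1$,
$$|g_t(r+i)|\leq\kappa\,g_t(1-\kappa(1-r))\leq\frac4{1-\kappa}.$$
By conjugation and the scaling relation $g_{ta^{\bl}}(s)=a^{-1}g_t(s/a)$, $a>0$, this gives the complex
bound when $\Re s\leq|\Im s|$. In the remaining case, use $|g_t(s)|\leq4/\Re s$.
\QED

Define $J(t)\in\R^\ell$ by
$$J_j(t):=(-1)^jg_t^{(j)}(1)=\int_0^\infty x^je^{-x}H(tx^{\bl})\,dx,\qquad0\leq j<\ell,$$
and let $K$ be the closure of $J(\C)$. We have
$J_j(te^{\bl u})=e^{-(j+1)u}\int_0^\infty x^j\exp(-xe^{-u})h_t(x)dx$. Differentiating in $u$ and using
(\ref{ode}), we see that $u\mapsto J(te^{\bl u})$ solves the autonomous system
\begin{equation}\label{system}
p_j'=p_{j+1}-(j+1)p_j\quad(0\leq j<\ell),\qquad\mbox{where }p_\ell:=\ell!\,p_0^m .
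\end{equation}
Let $F$ be its vector field and $\phi_u$ its flow, so that $\phi_uJ(t)=J(te^{\bl u})$.

\begin{Lem}\label{compact}
The set $K$ is a compact subset of $]0,\infty[^\ell$, invariant under $\phi_u$ for all $u\in\R$. There
is a continuous function $\cH:K\to\,]0,\infty[$ such that $H=\cH\circ J$. For $p\in K$, the function
$h_p(x):=\cH(\phi_{\log x}p)$ satisfies (\ref{conv}). Its Laplace transform $g_p$ satisfies (\ref{ode}),
(\ref{gbounds}) and $(-1)^jg_p^{(j)}(1)=p_j$.
\end{Lem}

\pff
By (\ref{gbounds}) and Cauchy's inequalities, $J$ is bounded. So $K$ is compact, and it is invariant
because $J(\C)$ is. Let $J(t_k)\to p$. By Montel's theorem and uniqueness in the Cauchy problem for
(\ref{ode}) at $s=1$, the functions $g_{t_k}$ converge locally uniformly on $\Re s>0$. The limit $g_p$
is the solution with data $(-1)^jg_p^{(j)}(1)=p_j$, and it satisfies (\ref{gbounds}). The same argument
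shows that $p\mapsto g_p$ is continuous on $K$. Put
$$\cH(p):=\frac{\ell!}{2\pi}\int_\R e^{1+iv}g_p(1+iv)^m\,dv .$$
This function is continuous by dominated convergence. The continuous function $x^\ell h_t(x)$ has
Laplace transform $\ell!\,g_t^m$, which is integrable on vertical lines. Inversion at $x=1$ gives
$H(t)=\cH(J(t))$. Consequently $h_{t_k}\to h_p$ pointwise and boundedly. So $h_p$ is nonnegative,
satisfies (\ref{conv}) and has transform $g_p$.

It remains to see that $h_p>0$. This gives $\cH(p)=h_p(1)>0$ and $p_j>0$. The set
$S=\{x>0,\ h_p(x)>0\}$ is open. It has arbitrarily small elements, because $g_p(s)\geq1/(\ell s)$. By
(\ref{conv}), any sum of $m$ elements of $S$ is in $S$. Given $x>0$, take an open interval
$U\subset S\,\cap\,]0,x[$ and $a\in S$ with $\ell a$ smaller than the length of $U$. The intervals
$U+k\ell a$, $k\geq0$, are contained in $S$, and one of them contains $x$.
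\QED

\section{Positivity and analyticity}

Let $\Prob_t$ be the probability with density $e^{\langle t,Z\rangle}/L(t)$, and let
$\Phi_t(\xi):=\E_te^{i\langle\xi,Z\rangle}$. Theorem \ref{main}(i) follows from the next theorem,
except for the lower bound on the order, which is proved in Section \ref{sec:tails}.

\begin{Th}\label{fourier}
(i) Whenever $|t|+|\xi|\geq1$,
$$|\Phi_t(\xi)|\leq\exp\Big(-c\,|\xi|^2\,(|t|+|\xi|)^{\frac1\sigma-2}\Big).$$
(ii) The density $f$ of $Z$ is positive everywhere and extends to an entire function on $\C^2$ of order
at most $1/(1-\sigma)$.
\end{Th}

\pff
$\bullet$ For (i), take $|t|+|\xi|=1$ with $\xi\neq0$ and put
$r(x):=|\Phi_{tx^{\bl}}(\xi x^{\bl})|\leq1$. By scaling, it is enough to show that
$r(x)\leq e^{-c|\xi|^2x}$ for $x\geq1$, with $c$ independent of $(t,\xi)$.

Let $\tilde\Prob_x$ be the law with density $\prod_kh_t(xV_k)/h_t(x)$ with respect to the law of $V$.
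It is a probability by (\ref{conv}), and (\ref{smoothing}) gives
$$r(x)\leq\tilde\E_x\prod_{k=1}^mr(xV_k).$$
Let $\nu$ be the number of indices $k$ with $xV_k\geq1$. By Theorem \ref{moments}, the density of
$\tilde\Prob_x$ is bounded uniformly in $t$ and $x$. So there is $x_0\geq m$, independent of $t$, such
that $\nu\geq1$ and $\tilde\Prob_x(\nu=1)\leq1/2$ for all $x\geq x_0$.

All the tilted laws have full support. Hence their covariance matrices are positive definite and their
Fourier transforms have modulus less than $1$ outside the origin. A Taylor expansion for small $\xi$,
and compactness for the other values of $\xi$, give $c_1>0$ such that $r(x)\leq e^{-c_1|\xi|^2}$ on
$[1,x_0]$, uniformly in $(t,\xi)$. Put $B=8m$ and $\beta=c|\xi|^2$, where $cB\leq1$ and
$c(x_0+B)<c_1$. Then
$$r(x)<e^{-\beta(x+B)}$$
on $[1,x_0]$. Suppose that $x>x_0$ is the first point where equality holds. The numbers $xV_k$ which are
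$\geq1$ have a sum at least $x-m$. Therefore
$$r(x)\leq\tilde\E_x\,e^{-\beta(x-m+B\nu)}
\leq e^{-\beta(x+B)}\,e^{\beta m}\,\frac{1+e^{-\beta B}}2\leq e^{-\beta(x+B)}e^{-\beta m},$$
because $(1+e^{-y})/2\leq e^{-y/4}$ on $[0,1]$. This contradiction proves (i).

\medskip
$\bullet$ For $t=0$, (i) reads $|\E e^{i\langle\xi,Z\rangle}|\leq\exp(-c|\xi|^{1/\sigma})$ for
$|\xi|\geq1$. Since $1/\sigma>1$, the Fourier inversion integral converges for every $z\in\C^2$. It
defines an entire extension of $f$, bounded by
$$C\int_{\R^2}e^{|z||\xi|-c|\xi|^{1/\sigma}}d\xi\leq C\exp\big(C|z|^{1/(1-\sigma)}\big).$$
In particular $f$ is real analytic, so $f>0$ almost everywhere. Given $V$, the sum
$\sum V_k^\lambda Z_k$ has a density $f_V$ which is a convolution of $m$ bounded, almost everywhere
positive densities. So $f_V$ is continuous and positive everywhere. By (\ref{smoothing}),
$f(w)=\E f_V(w)$ for almost every $w$. By continuity of $f$ and Fatou's lemma, $f(w)\geq\E f_V(w)>0$
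for every $w$.
\QED

\section{Oscillations}\label{sec:osc}

In this section and the next one, $\lambda=\lambda_2$.

\begin{Th}\label{cycle}
(i) The system (\ref{system}) has a non constant periodic orbit $\gamma\subset K$ such that
${\rm dist}(J(t),\gamma)\to0$ as $|t|\to\infty$.

(ii) For $t,\tilde t$ in a given compact subset of $\C\setminus\{0\}$ and for all $u\geq0$,
$$|\phi_uJ(t)-\phi_uJ(\tilde t)|\leq Ce^{u/4}\,|t-\tilde t| .$$

(iii) The function $\Lambda$ is of class $C^2$ on $\C\setminus\{0\}$.
\end{Th}

The proof rests on the linear systems
\begin{equation}\label{lin}
y_j'=y_{j+1}-(j+1)y_j\quad(0\leq j<\ell),\qquad\mbox{where }y_\ell:=q(u)\,y_0 .
\end{equation}
For $p,\tilde p\in K$, the difference $\phi_up-\phi_u\tilde p$ solves (\ref{lin}) with
$$q(u)=q_{p,\tilde p}(u):=\ell!\sum_{k=0}^\ell(\phi_up)_0^k\,(\phi_u\tilde p)_0^{\ell-k}\asymp1 .$$
Only these coefficients $q$ are considered. For $\tilde p=p$, (\ref{lin}) is the linearization of
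(\ref{system}) along the orbit of $p$. A direct computation shows that it has the solution
\begin{equation}\label{zeta}
\zeta_j(u):=e^u(\phi_up)_{j+1}\asymp e^u\qquad(0\leq j<\ell),
\end{equation}
with the convention of (\ref{system}) for the index $\ell$. The off-diagonal coefficients of
(\ref{lin}) are nonnegative, so its forward propagators have nonnegative entries.

Arrange the coordinates of $y\in\R^\ell$ on a circle. Let $\cN$ be the open set of vectors in which the
two neighbours of any zero coordinate are nonzero and of opposite signs. For $y\in\cN$, let $N(y)$ be
the number of sign changes around the circle. It is even and locally constant on $\cN$. We use the
following result of Mallet-Paret and Smith \cite[Section 1]{MPS}.

\smallskip
{\it If $q$ is continuous and positive, a nonzero solution $y$ of (\ref{lin}) lies in $\cN$ except at
isolated times, and $N(y(u))$ decreases strictly across each of these times.}

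\smallskip
Let $\cN_2:=\{y\in\cN,\ N(y)=2\}$. Say that a solution of (\ref{lin}) has {\it index two} if it stays
in $\cN_2$ for all $u\in\R$. For $p\in K$, let $E_p$ consist of $0$ and of the values $y(0)$ of the
index two solutions for $q=q_{p,p}$. Finally, let $\pi(y):=(y_0,y_1)$.

\medskip
\pfof{Theorem \ref{cycle}}
We use Lemmas \ref{secant} and \ref{plane} below. They show that $J$ is injective, that $\pi$ is
bi-Lipschitz on $K$, and that $E_p$ is a vector space of dimension at most $2$. They also show that
$E_p$ contains every limit of unit vectors $(p_k-\tilde p_k)/|p_k-\tilde p_k|$ with
$p_k,\tilde p_k\in K$ tending to $p$.

\smallskip
Put $\bG(t,s):=((-1)^jG_t^{(j)}(s))_{j<\ell}$. Each coordinate is the Laplace transform, in $(t,s)$, of
a positive measure, and is finite on the open set $\{s>\Lambda(t)\}$. So $\bG$ is smooth there. Since
$\Lambda$ is convex, $J(t)=\bG(t,\Lambda(t)+1)$ is locally Lipschitz.

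\medskip
$\bullet$ Proof of (i). The map $\pi$ carries the flow on $K$ to the flow of a Lipschitz vector field on
$\pi(K)$, which we extend to a Lipschitz field on $\R^2$. By invariance of domain, $\pi\circ J$ is a
homeomorphism from $\C$ onto an open set. For $t\neq0$, $te^{\bl u}$ tends to infinity with $u$, so the
$\omega$-limit set of $J(t)$ does not meet $J(\C)$. The only equilibrium of (\ref{system}) with positive
coordinates is $(j!)_j=J(0)$. By the Poincar\'e--Bendixson theorem in the plane, the $\omega$-limit set
of $J(t)$ is therefore a non constant periodic orbit $\gamma_t$, which does not contain $J(t)$.

The projected orbit of $J(t)$ meets a short transversal to $\pi(\gamma_t)$ along a strictly monotone
convergent sequence. For $\tilde t$ close to $t$, the projected orbit of $J(\tilde t)$ meets this
transversal between two fixed terms of the sequence. The return map is increasing, so the later
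crossings are squeezed between the later terms. Hence $\phi_uJ(\tilde t)$ approaches $\gamma_t$,
uniformly for $\tilde t$ near $t$. As $\C\setminus\{0\}$ is connected, $\gamma_t=\gamma$ does not depend
on $t$. The convergence is uniform on the unit circle by compactness, which gives (i).

\medskip
$\bullet$ Proof of (ii). Fix $p\in\gamma$ and let $T$ be the period. The map $M=D\phi_T(p)$ preserves
$E_p$ and fixes $F(p)$. This vector belongs to $E_p$, since its direction is a limit of secants of
$\gamma$. Let $\Sigma$ be the hyperplane orthogonal to $F(p)$. The successive returns $p_k$ of the
orbit of $J(1)$ to a small neighbourhood of $p$ in $p+\Sigma$ tend to $p$ and differ from $p$. The limit
points of $(p_k-p)/|p_k-p|$ lie in $E_p\cap\Sigma$. So $E_p$ is a plane and $E_p\cap\Sigma$ is a line.
On this line, the differential of the return map is the multiplication by the second eigenvalue $\mu$
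of $M|_{E_p}$. It follows that $|p_{k+1}-p|/|p_k-p|\to|\mu|$, whence $|\mu|\leq1$.

The powers of $M|_{E_p}$ thus grow at most linearly. Since $D\phi_u(p)E_p=E_{\phi_up}$, we get
$|D\phi_u(p)v|\leq C(1+u)|v|$ for all $p\in\gamma$, $v\in E_p$ and $u\geq0$. Choose $U$ with
$C(1+U)<e^{U/4}$. There is $\varepsilon>0$ such that, for $p,\tilde p\in K$,
\begin{equation}\label{step}
\Big[{\rm dist}(p,\gamma)\leq\varepsilon\mbox{ and }|p-\tilde p|\leq\varepsilon\Big]\Longrightarrow
|\phi_Up-\phi_U\tilde p|\leq e^{U/4}|p-\tilde p| .
\end{equation}
Indeed, a sequence of counterexamples with $\varepsilon\to0$ would give $p\in\gamma$ and a unit vector
$v\in E_p$ with $|D\phi_U(p)v|\geq e^{U/4}$.

By (i), the orbits starting from the image under $J$ of our compact set stay within $\varepsilon$ of
$\gamma$ after a fixed time. On bounded time intervals, $t\mapsto\phi_uJ(t)$ is uniformly Lipschitz on
that set. Iterate (\ref{step}) as long as the two orbits are within $\varepsilon$ of each other. Once
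their distance has exceeded $\varepsilon$, it can grow at most by the factor ${\rm diam}(K)/\varepsilon$.
This proves (ii).

\medskip
$\bullet$ Proof of (iii). Let $t$ range over a compact subset of $\C\setminus\{0\}$; all estimates are
uniform in $t$. Let $p=J(t)$. The adjoint of the linearized system has a solution $\psi$ on $[0,\infty[$
with nonnegative coordinates and $\psi(u)\cdot\zeta(u)=1$. To construct it, solve the adjoint system
backwards from time $k$, starting from the positive multiple of $(1,\dots,1)$ whose scalar product with
$\zeta(k)$ is $1$. Then let $k\to\infty$ along a subsequence. By (\ref{zeta}), $|\psi(u)|\leq Ce^{-u}$.

For small $\delta\in\C$, put $\Delta=\Lambda(t+\delta)-\Lambda(t)=O(|\delta|)$ and
$y(u)=\phi_uJ(t+\delta)-\phi_uJ(t)$. The bounded function $y$ solves the linearized system with an
additional term
$$\varrho(u)=b(u)\,y_0(u)^2+O(|y_0(u)|^3),\qquad b(u):=\ell!\binom m2(\phi_up)_0^{m-2},$$
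in the last equation. Hence $(\psi\cdot y)'=\psi_{\ell-1}\varrho$, and
$\psi(0)\cdot y(0)=-\int_0^\infty\psi_{\ell-1}\varrho\,du$.

On the other hand, expand $y(0)=\bG(t+\delta,\Lambda(t)+1+\Delta)-\bG(t,\Lambda(t)+1)$ to second order.
At the base point, $\partial_s\bG=-\zeta(0)$. Let $R_t(\delta,\Delta)$ be the quadratic term of the
expansion. Since $|y(u)|\leq C|\delta|e^{u/4}$ by (ii), we obtain
\begin{equation}\label{second}
\Delta=\psi(0)\cdot(\partial_t\bG\,\delta)+\psi(0)\cdot R_t(\delta,\Delta)
+\int_0^\infty\psi_{\ell-1}(u)\,b(u)\,y_0(u)^2\,du+O(|\delta|^3),
\end{equation}
and the integrand is $O(|\delta|^2e^{-u/2})$. In particular $\Delta$ is linear in $\delta$ up to
$O(|\delta|^2)$. So the convex function $\Lambda$ is differentiable, hence $C^1$, on
$\C\setminus\{0\}$, and $J$ is $C^1$ there too.

Therefore $y_0(u)$ is linear in $\delta$ up to $o(|\delta|)$, uniformly for bounded $u$. Inserting this
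in (\ref{second}) and using the bound on the integrand, we find a quadratic form $Q_t$ such that
$$\Lambda(t+\delta)=\Lambda(t)+\langle\nabla\Lambda(t),\delta\rangle+Q_t(\delta)+o(|\delta|^2),$$
uniformly in $t$. The second difference quotients of $\Lambda$ in any direction thus converge locally
uniformly. So the second derivatives of $\Lambda$, in the sense of distributions, are continuous
functions. This proves (iii).
\QED

\begin{Lem}\label{secant}
(a) Let $y^k$ be index two solutions for $q_{p_k,\tilde p_k}$. If $p_k\to p$, $\tilde p_k\to\tilde p$
and $y^k(0)\to v\neq0$, then the solution for $q_{p,\tilde p}$ starting from $v$ has index two.

(b) There is $\varepsilon_0>0$ such that, for every index two solution $y$ and every $u$, the closed
ball with centre $y(u)$ and radius $\varepsilon_0|y(u)|$ is contained in $\cN_2$. Moreover
$|y(u)|\leq C|\pi y(u)|$.

(c) The map $J$ is injective. For $p\neq\tilde p$ in $K$, the solution $\phi_up-\phi_u\tilde p$ has
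index two. In particular $\pi$ is bi-Lipschitz on $K$.
\end{Lem}

\pff
(a) The $y^k$ converge locally uniformly to the solution $y$ in question. Whenever $y(u)\in\cN$, we have
$N(y(u))=2$ because $N$ is locally constant. So $N$ never decreases, and $y$ never leaves $\cN$.

(b) By (a), and since $K$ is compact and invariant, the vectors $y(u)/|y(u)|$ form a compact subset of
the open cone $\cN_2$. Besides, $\pi$ does not vanish on $\cN$.

(c) We first check that
\begin{equation}\label{angle}
\sum_{k=1}^\ell\arg(\lambda_2+k)=2\pi .
\end{equation}
For $a\in[0,1]$, let $b(a)\geq0$ be the unique solution of $\prod_k|a+ib+k|=m!$. This function is
continuous and decreasing, and $b(1)=0$. As $a$ decreases from $1$, the sum $\sum_k\arg(a+ib(a)+k)$
increases continuously and strictly from $0$. The point $a+ib(a)$ is a root of (\ref{car}) exactly when
this sum is a multiple of $2\pi$. The first non real root met is $\lambda_2$, whence (\ref{angle}).

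The function $h_t$ is bounded, $\E Z=1$ and $2\sigma>1$. So, for fixed $t$, we have
$h_t(x)=1+\Re(\bar tx^\lambda)+O(x)$ on $]0,\infty[$. Consequently, for $t\neq\tilde t$ and
$u\to-\infty$,
$$y_j(u):=J_j(te^{\bl u})-J_j(\tilde te^{\bl u})
=\Re\Big(\overline{(t-\tilde t)}\,e^{\lambda u}\,\Gamma(j+1+\lambda)\Big)+O(e^u).$$
By (\ref{angle}), the points $\Gamma(j+1+\lambda)$, $0\leq j<\ell$, taken cyclically, turn exactly once
around the origin, by angles in $]0,\pi/2[$. So the vectors $(\Re(z\,\Gamma(j+1+\lambda)))_j$ with
$|z|=1$ form a compact subset of $\cN_2$. As $\sigma<1$, we get $y(u)\in\cN_2$ for $u$ near $-\infty$.
In particular $y$ is a nonzero solution, so $J(t)\neq J(\tilde t)$.

If $y$ did not have index two, $N(y)$ would drop to $0$. There would then be $p,\tilde p\in K$ with
$p_j>\tilde p_j$ for all $j<\ell$. For $\kappa>1$ close to $1$, (\ref{dilate}) and (\ref{comp}) would
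give $\kappa g_{\tilde p}(1-\kappa r)\leq g_p(1-r)$ for $0\leq r<1/\kappa$. As $r\to1/\kappa$, by
(\ref{gbounds}), the left side tends to infinity and the right side stays bounded. So $y$ has index
two. The case of general $p\neq\tilde p$ in $K$ follows from (a), and the last assertion from (b).
\QED

The next lemma is a variant of the Floquet theory of cyclic systems developed in \cite{MPS} (see also
\cite{WZ}). We give a direct proof.

\begin{Lem}\label{plane}
For $p\in K$, $E_p$ is a vector space of dimension at most $2$. It contains every limit of unit vectors
$(p_k-\tilde p_k)/|p_k-\tilde p_k|$ with $p_k,\tilde p_k\in K$ tending to $p$.
\end{Lem}

\pff
The last assertion follows from Lemma \ref{secant}(a) and (c). Since $\pi$ does not vanish on
$E_p\setminus\{0\}$, it remains to show that $E_p$ is a vector space. All solutions below are for
$q=q_{p,p}$.

$\bullet$ We first show that $N$ never takes the value $0$ along a linear combination of index two
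solutions. The system is cyclic and $q\asymp1$, so the entries of its propagators over a unit time are
bounded below by a positive constant. Let $y$ have index two and put
$\alpha(u)=\max_jy_j(u)/\zeta_j(u)>0$. This function is nonincreasing. Fix $u$ and consider the solution
$\alpha(u)\zeta-y$. At time $u$ its coordinates are nonnegative, and one of them is at least
$\alpha(u)\zeta_j(u)$, because $y(u)$ has a negative coordinate. At time $u+1$ it is therefore at least
$c\,\alpha(u)\zeta(u+1)$, coordinatewise. Hence $\alpha(u+1)\leq(1-c)\alpha(u)$. The same applies to
$-y$, so $y=o(e^u)$ as $u\to+\infty$. On the other hand, a solution with $N=0$ at some time is
afterwards, up to sign, larger than a positive multiple of $\zeta$. It is not $o(e^u)$, which proves
the claim.

$\bullet$ The set $E_p$ is stable under multiplication by scalars. Let $y$ and $y+z$ have index two,
with $z\neq0$; we must show that $z$ has index two. Suppose that it does not. By the first step, there
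is $u_0$ such that $z(u_0)\in\cN$ and $N(z(u_0))\geq4$. Then $z(u)\notin\cN_2$ for all $u\leq u_0$. Put
$y^a=y+az$, which is never the zero solution, and let
$$A:=\{a\in\R,\ y^a\mbox{ has index two}\}.$$
This set contains $0$ and $1$. It is closed by Lemma \ref{secant}(a). It is bounded, because
$N(y^a(u_0))\geq4$ for large $|a|$.

Let $a\in A$ and choose $b\in A\setminus\{a\}$. For $u\leq u_0$, the vector $y^b(u)-y^a(u)=(b-a)z(u)$ is
not in $\cN_2$. By Lemma \ref{secant}(b), $|y^a(u)|>\varepsilon_0|y^b(u)|$. So $|z|/|y^a|$ is bounded on
$]-\infty,u_0]$. By Lemma \ref{secant}(b) again, $y^{a'}$ stays in $\cN_2$ on this half-line for all
$a'$ close to $a$. After $u_0$, $N(y^{a'})$ cannot drop to $0$, by the first step. So $a'\in A$. Thus
$A$ is open, closed, bounded and nonempty, which is impossible.
\QED

\section{Tails}\label{sec:tails}

\begin{Th}\label{tails}
The Hessian of $\Lambda$ is positive definite on $\C\setminus\{0\}$. As $|t|\to\infty$,
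\begin{equation}\label{llt}
f(\nabla\Lambda(t))\sim\frac{H(t)}{2\pi\sqrt{\det\nabla^2\Lambda(t)}}\,
\exp\big(\Lambda(t)-\langle t,\nabla\Lambda(t)\rangle\big).
\end{equation}
\end{Th}

\pff
Write $t=ax^{\bl}$ with $|a|=1$ and $x\geq1$. The scaling relation for $\Lambda$ gives
\begin{equation}\label{scalings}
\nabla\Lambda(t)=x^{1-\lambda}\nabla\Lambda(a),\qquad
\det\nabla^2\Lambda(t)=x^{2-4\sigma}\det\nabla^2\Lambda(a).
\end{equation}
By compactness, it is enough to consider sequences along which $x\to\infty$ and $a\to a_*$, where $a_*$
is an arbitrary point of the unit circle. Put
$$S:=x^{\lambda-1/2}\,(Z-\nabla\Lambda(t)).$$
For fixed $\delta\in\C$, let $\tilde a=a+\delta/\sqrt x$. Then
$$\E_te^{\langle\delta,S\rangle}
=\frac{\cH(\phi_{\log x}J(\tilde a))}{\cH(\phi_{\log x}J(a))}\,
\exp\Big(x\big(\Lambda(\tilde a)-\Lambda(a)-\langle\nabla\Lambda(a),\tilde a-a\rangle\big)\Big).$$
By Theorem \ref{cycle}(ii), the two arguments of $\cH$ are at distance $O(x^{1/4-1/2})$. As $\cH$ is
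positive and continuous on the compact set $K$, the ratio tends to $1$. By Theorem \ref{cycle}(iii), the
exponent tends to $\frac12\langle\delta,\nabla^2\Lambda(a_*)\delta\rangle$. So the law of $S$ under
$\Prob_t$ converges to the centred Gaussian law with covariance $\nabla^2\Lambda(a_*)$.

Since $1/\sigma<2$ and $x\geq1$, Theorem \ref{fourier}(i) gives
$$\big|\E_te^{i\langle\xi,S\rangle}\big|=\big|\Phi_t(\xi x^{\bl-1/2})\big|
\leq\exp\Big(-c|\xi|^2(1+|\xi|)^{\frac1\sigma-2}\Big).$$
The right side is integrable and does not depend on $t$. Hence the limiting Fourier transform is
integrable, so $\nabla^2\Lambda(a_*)$ is positive definite. By scaling, the Hessian is positive definite
on all of $\C\setminus\{0\}$. By Fourier inversion and dominated convergence, the continuous density of
$S$ at $0$ tends to $1/(2\pi\sqrt{\det\nabla^2\Lambda(a_*)})$. This density equals
$$x^{1-2\sigma}\,e^{\langle t,\nabla\Lambda(t)\rangle}f(\nabla\Lambda(t))/L(t).$$
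Together with (\ref{scalings}) and $L=He^\Lambda$, this gives (\ref{llt}).
\QED

\pfof{Theorem \ref{main}}
$\bullet$ Assertion (ii) follows from Theorems \ref{moments}, \ref{cycle}(iii) and \ref{tails}.

$\bullet$ The function $\Lambda\asymp|t|^{1/\sigma}$ is superlinear, strictly convex and $C^1$ on $\C$,
with $\nabla\Lambda(0)=0$. So $\nabla\Lambda$ is a homeomorphism of $\C$, with inverse $\nabla I$, and
it is a $C^1$ diffeomorphism of $\C\setminus\{0\}$. For $w=\nabla\Lambda(t)\neq0$, we have
$I(w)=\langle t,w\rangle-\Lambda(t)>0$ and $\nabla^2I(w)=(\nabla^2\Lambda(t))^{-1}$. Thus (\ref{llt}) is
(\ref{equiv}).

By (\ref{scalings}), $I(x^{1-\lambda}w)=xI(w)$, $\nabla I(x^{1-\lambda}w)=x^{\bl}\nabla I(w)$ and
$\sqrt{\det\nabla^2I(w)}\asymp|w|^{(2\sigma-1)/(1-\sigma)}$. This gives the two-sided bound on $f$ for
large $|w|$. On bounded sets it holds because $f$ is continuous and positive. The minimum of $I$ on the
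circle of radius $r$ is $I_*r^{1/(1-\sigma)}$. Integrating the upper bound on $\{|w|>r\}$, and the lower
bound on the unit disc centred at a minimum point of $I$ on the circle of radius $r+1$, we get the
estimate of $\log\Prob(|W|>r)$. This proves (iii).

$\bullet$ For (i), by Theorem \ref{fourier}(ii), only the lower bound on the order is left. A nonzero
entire function of one variable of order less than $\rho$ has modulus at least $\exp(-r^\rho)$ on some
circles of arbitrarily large radius $r$ (Hadamard's minimum modulus theorem). By (iii), the entire
function $z\mapsto f(z,0)$ is nonzero and is $O(\exp(-c|z|^{1/(1-\sigma)}))$ on the real line. So its
order is at least $1/(1-\sigma)$.

$\bullet$ For (iv), fix $p\in\gamma$ and let $P(u):=\cH(\phi_up)$. This function is positive, continuous
and periodic. By Theorem \ref{cycle}(i), we can choose $\theta(t)$ such that
$|J(t)-\phi_{\theta(t)}p|\to0$ as $|t|\to\infty$. Since $H(te^{\bl u})=\cH(\phi_uJ(t))$, the stated
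convergence follows from the continuity of the flow and of $\cH$ on $K$. By Lemma \ref{compact},
$$(\phi_up)_j=\int_0^\infty x^je^{-x}P(u+\log x)\,dx,\qquad P(u)=\E\prod_{k=1}^mP(u+\log V_k).$$
The first identity shows that $P$ is not constant, because $\gamma$ is not a point. The support of
$\log V_1$ is $]-\infty,0]$, so the second identity gives $\max P<(\max P)^m$ and $\min P>(\min P)^m$.
Hence $\min P<1<\max P$. The assertion on spirals follows from
$\nabla I(x^{1-\lambda}w_0)=x^{\bl}\nabla I(w_0)$.
\QED

\end{document}
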